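# Islands of Arbitrary Shape in Homogeneous Cosmologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which radiation-filled FRW universes contain islands other than the whole Cauchy slice. We treat the matter entropy as extensive, as in earlier work, but allow the island to have any smooth compact boundary, which need not lie at constant time. For $\Lambda\ge0$ there are no such islands in the semiclassical regime. For $\Lambda<0$ the boundary of every island lies within a third of a thermal time of the turnaround. Islands then exist if and only if the entropy density at the turnaround exceeds $1/4G_N$ times the Cheeger isoperimetric constant of that slice, up to a relative error of order $T/M_P$. These results hold for all spatial curvatures, for compact topologies, and with dust added. The main tool is an inequality, valid without symmetry, by which one Cauchy slice can exclude islands on all others. We also treat anisotropic universes with $\Lambda\geq0$. In the hydrodynamic regime no Bianchi universe has such islands, while Kantowski–Sachs universes can.

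## 1 Introduction

The Page curve of an evaporating black hole can be obtained in semiclassical gravity from the island formula [1–3],

$$
S(\mathbf R)=\min_I\,\operatorname*{ext}_I\left[\frac{A(\partial I)}{4G_N}+S_{\rm mat}(R\cup I)\right].\tag{1.1}
$$

Here $R$ is a non-gravitating system and $I$ is a region of the gravitating spacetime. The formula makes no reference to black holes, so one can ask which cosmologies have islands. A closed universe can be an island as a whole. Our subject is *proper* islands, those with a non-empty boundary.

Hartman, Jiang and Shaghoulian [4] derived three necessary conditions for islands. They applied them to round balls in flat FRW universes with radiation and found islands only for $\Lambda<0$. Espíndola, Najian and Nikolakopoulou [5] included spatial curvature. Working with round balls, analytically on time-symmetric slices and numerically elsewhere, they identified a negative $\Lambda$ as the essential ingredient. Bousso and Wildenhain [6] independently reached a similar conclusion for balls, and added a fourth condition for closed universes. Later work treated balls in general perfect fluids [7] and ellipsoids in flat FRW and Bianchi I universes [8]. Sufficient conditions, which cover large convex regions at the flat turnaround, were proposed in [9] and examined further in [10].

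The negative results in these works test particular families of surfaces. This leaves a gap, because a boundary that oscillates in time can have arbitrarily small area while enclosing the same entropy. It was argued qualitatively in [4] that such oscillations conflict with the other conditions, and the search for an optimal shape was proposed in [8]. In this paper we treat all shapes at once.

**Summary of results:** Let $\sigma$ be the entropy density and $h=4G_N\sigma$. Let $\mathrm{Ch}(\Sigma)$ be the Cheeger constant of a slice $\Sigma$, the infimum of boundary area over volume among regions filling at most half of it.

1. In any spacetime in the hydrodynamic regime, a proper island forces *every* Cauchy slice to contain a region that nearly saturates or violates the area bound, as does its complement (Theorem 1).
2. FRW universes with $\Lambda\ge0$ have no semiclassical proper islands of any shape. This includes recollapsing, bouncing and ever-expanding solutions (Theorem 2).
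3. For $\Lambda<0$ the threshold for islands is $h=\mathrm{Ch}(\Sigma_0)$, where $\Sigma_0$ is the turnaround slice (Theorem 3). On $S^3$ and $\mathbb H^3$, no shape or time improves on round balls at the turnaround, to leading order. On compact hyperbolic spaces, islands can occur even when curvature dominates over radiation.
4. For $\Lambda\ge0$, none of the nine Bianchi types has a proper island in the hydrodynamic regime, but some Kantowski–Sachs universes do (Theorem 4).

Theorems 2 and 3 allow additional matter of negligible entropy, and so confirm an expectation stated in [5].

**Outline:** Section 2 gives the assumptions and the general estimates. Sections 3 and 4 treat FRW universes with $\Lambda\ge0$ and $\Lambda<0$. Section 5 drops isotropy, and Section 6 discusses the scope of the results.

## 2 General framework

We consider a connected, globally hyperbolic, four-dimensional solution of Einstein's equations. A *region* $I$ is an open subset of a smooth spacelike Cauchy slice, with compact closure and smooth non-empty boundary $X$. Neither $I$ nor $X$ has to be connected. Its complement in the slice is $G$.

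As in [4–8], the matter entropy is extensive: $S(I)$ is the flux through $I$ of a conserved, future-directed timelike current $s^a=\sigma u^a$. For a null vector $\ell$ and a future unit timelike vector $n$ we write

$$
q(\ell)=4G_N|s\cdot\ell|,\qquad h=-4G_N\,s\cdot n .\tag{2.1}
$$

Let $\theta(\ell)$ be the expansion of $X$ along a normal $\ell$. The necessary conditions of [4, 6] for $I$ to be an island are the following.

- **Condition 1.** $4G_NS(I)\ge A(X)$.
- **Condition 2.** $I$ is quantum normal: $\theta(\ell)\le q(\ell)$ for the future and past null normals pointing into $I$.
- **Condition 3.** $G$ is quantum normal: $\theta(\ell)\le q(\ell)$ for the future and past null normals pointing into $G$.
- **Condition 4.** If the Cauchy slices are compact, $4G_NS(G)\ge A(X)$.

The last condition holds because $I$ must beat the whole slice in (1.1), and $S_{\rm mat}(R\cup I\cup G)\le S_{\rm mat}(R\cup I)+S(G)$. Conditions 2 and 3 together say that

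$$
|\theta(\ell)|\le q(\ell)\quad\text{for every null normal }\ell\text{ of }X.\tag{2.2}
$$

We call a region that obeys all four conditions a *candidate*.

In our applications the entropy is carried by radiation, with $\rho_r=c_{\rm th}T^4$ and $\sigma=\frac43c_{\rm th}T^3$. We allow further barotropic fluids with $\rho_m\ge0$, $p_m\ge0$ and negligible entropy. Define

$$
\epsilon^2=\frac{8c_{\rm th}G_NT^2}{3\pi},\qquad H_r^2=\frac{8\pi G_N}{3}\rho_r .
$$

Then

$$
H_r=\pi\epsilon T,\qquad 4G_N\sigma=2\epsilon H_r .\tag{2.3}
$$

Semiclassical gravity requires $\epsilon\ll1$. We need less, and call a candidate *semiclassical* if $\epsilon\le1/8$ on $X$.

The FRW metric is

$$
ds^2=-dt^2+a^2d\Sigma_k^2=a^2(-d\eta^2+d\Sigma_k^2).
$$

Here $d\Sigma_k^2$ has constant curvature $k=0,\pm1$, and space is $\mathbb R^3$, $\mathbb H^3$, or any compact manifold of constant curvature. On slices of constant time, $h=4G_N\sigma\propto a^{-3}$ and $\epsilon\propto a^{-1}$. With $H=\dot a/a$, the Friedmann equation reads

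$$
H^2+\frac{k}{a^2}=Q,\qquad Q:=H_r^2+\frac{8\pi G_N}{3}\rho_m+\frac\Lambda3 .\tag{2.4}
$$

Sections 2.1 and 2.2 use no symmetry.

### 2.1 The earliest and latest points of the boundary

We begin with a maximum principle of the kind used for trapped and extremal surfaces [11, 12]. Let $t$ be a time function whose slices have lapse $N$, future normal $n$ and extrinsic curvature $K_{ij}$. Where $t|_X$ is stationary, $X$ is tangent to the slice. Since $\nabla t=-n/N$, the Laplacian of $t$ on $X$ at such a point obeys

$$
N\Delta_Xt=\theta(n)-\operatorname{tr}_XK ,
$$

where $\operatorname{tr}_X$ is the trace over the tangent plane of $X$.

The future null normals there are $n\pm e$, with $e$ a unit vector tangent to the slice. By (2.2),

$$
|\theta(n)|\le\tfrac12\left[q(n+e)+q(n-e)\right]=h .
$$

The Laplacian is non-negative at a minimum and non-positive at a maximum. Hence, on each component of $X$,

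$$
\operatorname{tr}_XK\le h\ \text{ at an earliest point},\qquad \operatorname{tr}_XK\ge-h\ \text{ at a latest point}.\tag{2.5}
$$

In an FRW universe, $\operatorname{tr}_XK=2H$.

### 2.2 Reduction to a single slice

Let $\Sigma$ be any smooth spacelike Cauchy slice, not necessarily containing $X$. We move $I$ to $\Sigma$ along light rays, as in Wall's construction of a representative [13, 9]. Following [14], we estimate the changes in entropy and area one ray at a time.

#### Moving the region

From each $x\in X$, follow the null normal geodesic that points into $I$ and heads towards $\Sigma$. It is future-directed if $x$ lies before $\Sigma$ and past-directed otherwise. Stop at $\Sigma$ or at the first focal point, whichever comes first, and call this segment $\gamma_x$. Let $\lambda\in[0,\lambda_x]$ be an affine parameter on it. Let $\mathcal A(\lambda)$ be the cross-sectional area element, so that $\mathcal A(0)=1$ and $\mathcal A'=\theta\mathcal A$.

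Let $\Omega$ be the complement of $J^+(\bar G)\cup J^-(\bar G)$, and set $E=\Omega\cap\Sigma$. This set may be empty. We claim that

$$
A(\partial E)\le\int_X\mathcal A(\lambda_x)\,dA,\qquad
0\le4G_N\left[S(I)-S(E)\right]\le\int_XdA\int_0^{\lambda_x}q\mathcal A\,d\lambda .\tag{2.6}
$$

The sets $J^\pm(\bar G)$ are closed, because $\bar G$ is a closed subset of a Cauchy slice. So $\Omega$ is open, and it contains $I$. Any point of $\partial\Omega\setminus X$ is joined to $\bar G$ by a null geodesic that cannot be deformed into a timelike curve. By standard causality theory [15], this geodesic leaves $X$ orthogonally, points into $I$, and has no focal point before its end.

Every point of $\partial E$ is therefore the endpoint of some $\gamma_x$. The area formula for the endpoint map gives the first inequality.

Next consider the flow lines of $s^a$, each of which crosses every Cauchy slice once. A line through $E$ misses $\bar G$, so it passes through $I$. Thus $E$ has compact closure and $S(E)\le S(I)$. A line through $I$ that misses $E$ must meet $\partial\Omega$ between $I$ and $\Sigma$, so it meets some $\gamma_x$. The entropy carried by these lines is at most the total flux through the segments. This is the last inequality. Rays that cross each other only cause overcounting, so (2.6) holds in the presence of caustics.

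#### Hydrodynamic regime

Let $\ell$ be the tangent of a ray and $F=R_{ab}\ell^a\ell^b$. We assume that along the rays

$$
q^2\le\kappa^2F,\qquad |q'|=4G_N|\ell^a\ell^b\nabla_as_b|\le\kappa F,\qquad \kappa\le\tfrac18 ,\tag{2.7}
$$

with $\kappa$ a constant. These are the local entropy conditions of Flanagan, Marolf and Wald [14] with small coefficients. For radiation, the first follows from $\epsilon\le\kappa$. The second says that fluid gradients are small compared with $T$.

Unlike the light-sheets of [14], our rays may expand initially. Condition 2 gives only $\theta(0)\le q_0:=q(0)$. Set $P(\lambda)=\int_0^\lambda F$, which is increasing. The Raychaudhuri equation and (2.7) imply

$$
\theta\le q_0-P,\qquad |q-q_0|\le\kappa P .
$$

We divide the ray at the point $\lambda_1$ where $P=q_0/2\kappa$. If that value is never reached, we take $\lambda_1=\lambda_x$.

For $\lambda\le\lambda_1$ we have $q\ge q_0/2$, so

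$$
\frac{q_0\lambda_1}{2}\le\int_0^{\lambda_1}q\,d\lambda\le\frac2{q_0}\int_0^{\lambda_1}q^2d\lambda\le\frac{2\kappa^2}{q_0}P(\lambda_1)\le\kappa .
$$

Since $\theta\le q_0$, on this part of the ray $\mathcal A\le e^{2\kappa}$ and $\int q\mathcal A\,d\lambda\le\kappa e^{2\kappa}$.

For $\lambda>\lambda_1$ we have $q_0\le2\kappa P$. Hence $\theta\le-(1-2\kappa)P$ and $q\le3\kappa P$, which give

$$
q\mathcal A\le-\mu\mathcal A',\qquad\mu:=\frac{3\kappa}{1-2\kappa}\le\frac12 .
$$

Adding the two parts, we find for any $B\ge0$

$$
B\mathcal A(\lambda_x)+\int_0^{\lambda_x}q\mathcal A\,d\lambda
\le\kappa e^{2\kappa}+B\mathcal A(\lambda_x)+\mu\left[\mathcal A(\lambda_1)-\mathcal A(\lambda_x)\right]
\le e^{2\kappa}\left[\kappa+\max(B,\mu)\right].\tag{2.8}
$$

#### Island conditions

Put $m(E)=\min\{S(E),S(\Sigma)-S(E)\}$ if $\Sigma$ is compact, and $m(E)=S(E)$ otherwise. Define

$$
B(\Sigma)=\sup_{E\subset\Sigma}\frac{4G_N\,m(E)}{A(\partial E)} ,\tag{2.9}
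$$

where $E$ runs over regions in $\Sigma$. By smooth approximation, the bound $4G_Nm(E)\le B(\Sigma)A(\partial E)$ extends to relatively compact sets of finite perimeter. If $h$ is constant on $\Sigma$, then $B(\Sigma)=h/\mathrm{Ch}(\Sigma)$.

Conditions 1 and 4 say that $A(X)\le4G_Nm(I)$. Also $m(I)\le m(E)+S(I)-S(E)$. If $B(\Sigma)$ is finite, (2.6) and (2.8) therefore give

$$
A(X)\le e^{2\kappa}\left[\kappa+\max(B(\Sigma),\mu)\right]A(X).
$$

It follows that $\max(B(\Sigma),\mu)\ge e^{-2\kappa}-\kappa\ge1-3\kappa$. Since $\mu\le\frac12<1-3\kappa$, the maximum must be $B(\Sigma)$.

#### Conclusion

**Theorem 1.** *Let $I$ be a candidate and $\Sigma$ any smooth spacelike Cauchy slice. If (2.7) holds on the rays from $\partial I$ towards $\Sigma$, then*

$$
B(\Sigma)\ge1-3\kappa .\tag{2.10}
$$

The proof uses neither the quantum focusing conjecture nor the maximin construction.

### 2.3 Islands on a time-symmetric slice

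For the converse we need a reference system. Let $\Sigma_0$ be a slice of time symmetry with uniform temperature. Following [4], we purify the radiation by a thermofield double on a non-gravitating copy of $\Sigma_0$. We use the same letter for a region $R$ of the copy and for its mirror image in $\Sigma_0$.

Each thermal cell is purified by its mirror image. It contributes entropy only if exactly one member of the pair is included. In the extensive approximation, therefore,

$$
4G_NS_{\rm gen}(I\cup R)=A(\partial I)+h\,V(I\triangle R),\tag{2.11}
$$

up to a term independent of $I$. Here $V$ is the volume and $\triangle$ is the symmetric difference. This extends the expression used for concentric balls in [4]. The same functional is studied in image processing [16].

We adopt the usual rule that a minimum of $S_{\rm gen}$ on $\Sigma_0$ is quantum extremal, because reflection symmetry removes its variation in time. As in [4], the corner of (2.11) at $I=R$ is understood to be rounded at the thermal scale.

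Suppose that a region $R$ and a number $h'<h$ satisfy

$$
A(\partial I)\ge A(\partial R)-h'\,V(I\triangle R)\tag{2.12}
$$

for all relatively compact $I\subset\Sigma_0$. This has two consequences.

- **$R$ is a candidate.** The choices $I=\emptyset$ and, in the compact case, $I=\Sigma_0$ give Conditions 1 and 4. Small deformations of $R$ show that the mean curvature of $\partial R$ is at most $h'$ in magnitude. Since $K_{ij}=0$, this gives (2.2).
- **The reference region has a proper island.** By (2.12), the right side of (2.11) is at least $A(\partial R)+(h-h')V(I\triangle R)$. So $I=R$ is the unique minimum on $\Sigma_0$. It is extremal and strictly beats the empty set and the whole slice, so (1.1) selects neither of those.

We now show that such an $R$ exists whenever $h>\mathrm{Ch}(\Sigma_0)$ and $\Sigma_0$ is compact, $\mathbb R^3$ or $\mathbb H^3$.

On a compact three-manifold, the infimum defining $\mathrm{Ch}$ is attained by a region with smooth boundary [17]. Take this region as $R$, and let $f(v)=\min\{v,V(\Sigma_0)-v\}$. Since $f$ is 1-Lipschitz,

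$$
A(\partial I)\ge\mathrm{Ch}\cdot f(V(I))\ge A(\partial R)-\mathrm{Ch}\cdot V(I\triangle R).
$$

This is (2.12) with $h'=\mathrm{Ch}$.

In $\mathbb R^3$ and $\mathbb H^3$, balls minimize area at fixed volume [18], and their ratio $A/V$ decreases to $\mathrm{Ch}$ as they grow. Take a ball $R$ with $h':=A(\partial R)/V(R)<h$. If $V(I)\ge V(R)$, then $A(\partial I)\ge A(\partial R)$. Otherwise $A(\partial I)\ge h'V(I)=A(\partial R)-h'[V(R)-V(I)]$. Both cases give (2.12).

## 3 Zero or positive cosmological constant

Suppose an FRW universe with $\Lambda\ge0$ has a semiclassical candidate. Let $\kappa\le1/8$ be the maximum of $\epsilon$ on $X$. Each component of $X$ covers a time interval $[t_1,t_2]$. On this interval, (2.3)–(2.5) give

$$
\frac h2\le\kappa\sqrt Q,\qquad H(t_1)\le\frac{h(t_1)}2,\qquad H(t_2)\ge-\frac{h(t_2)}2 .\tag{3.1}
$$

We do not assume (2.7) in this section, since its gradient condition can fail in a cold de Sitter era.

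### 3.1 Flat slicing and negative curvature

For $k\le0$, the Friedmann equation gives $|H|\ge\sqrt Q>h/2$ on $[t_1,t_2]$. By continuity, either $H>h/2$ throughout or $H<-h/2$ throughout. Both contradict (3.1).

### 3.2 Positive curvature

For $k=1$, surfaces obeying (2.2) can exist, for example minimal surfaces on a slice with $H=0$. We show that none of them encloses enough entropy.

#### Semiclassical regime

For each $t\in[t_1,t_2]$ we choose a time $t_*\in[t_1,t_2]$ at which $|H|\le h/2$:

- If $|H(t)|\le h(t)/2$, take $t_*=t$.
- If $H(t)>h(t)/2$, take the last earlier time at which $H=h/2$.
- If $H(t)<-h(t)/2$, take the first later time at which $H=-h/2$.

These times exist by (3.1). In each case $a$ does not decrease as we go from $t_*$ to $t$, so $Q(t)\le Q_*$.

At $t_*$ the Friedmann equation gives $a_*^{-2}=Q_*-H_*^2\ge(1-\kappa^2)Q_*$. Since $ha^3$ is constant, we obtain everywhere on $X$

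$$
ha^3Q\le h_*a_*^3Q_*\le2\kappa\,(a_*^2Q_*)^{3/2}\le\frac{2\kappa}{(1-\kappa^2)^{3/2}} .\tag{3.2}
$$

#### Island conditions

We bound the comoving volume $\widetilde V(I)$ by a null version of the Heintze–Karcher argument [19]. Consider the static metric $-d\eta^2+d\Sigma_1^2$, extended to all real $\eta$. This is only a geometric device, so the rays may be continued beyond the singularities or the conformal infinity of the physical metric.

Follow the future ingoing rays from $X$, with $\lambda$ the elapsed conformal time. Write their static area element as $b^2$, with $b(0)=1$. The physical expansion at $X$ is $2b'(0)+2aH$, and $q=ha$. Condition 2 and the static Raychaudhuri equation give

$$
b'(0)\le v:=a\left(|H|+\frac h2\right),\qquad b''\le-b .
$$

By Sturm comparison, $b\le\cos\lambda+v\sin\lambda$ up to the first focal point, which occurs at some $\lambda_x<\pi$. By (2.4) and (3.1),

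$$
\sqrt{1+v^2}\le\sqrt{1+a^2H^2}+\frac{ah}2\le(1+\kappa)\,a\sqrt Q .
$$

Therefore

$$
\int_0^{\lambda_x}b^2d\lambda\le\frac\pi2(1+v^2)\le\frac\pi2(1+\kappa)^2a^2Q ,\tag{3.3}
$$

with $a$ and $Q$ evaluated at $x$.

Now apply (2.6) in the static spacetime to the conserved current $\partial_\eta$, whose flux is comoving volume. Choose $\Sigma$ more than a conformal time $\pi$ after all of $X$. No ray reaches it, so $\partial E$ is empty. The set $E$ is not all of $\Sigma$, because its flux is at most that of $I$. Hence $E$ is empty.

The static area element of $X$ is $dA/a^2$. Combining (2.6), (3.3) and (3.2), we find

$$
4G_NS(I)=ha^3\,\widetilde V(I)\le\frac\pi2(1+\kappa)^2\int_Xha^3Q\,dA
\le\frac{\pi\kappa(1+\kappa)^2}{(1-\kappa^2)^{3/2}}A(X)<5\kappa A(X).\tag{3.4}
$$

Since $5\kappa<1$, Condition 1 fails.

The order in $\kappa$ is optimal. For pure radiation with $\Lambda=0$, the hemisphere at the turnaround has $4G_NS/A=\pi\kappa/2$.

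#### Conclusion

**Theorem 2.** *An FRW universe with $\Lambda\ge0$ and the matter content of Section 2 has no semiclassical candidate. It therefore has no semiclassical proper island, for any external reference system.*

## 4 Negative cosmological constant

For $\Lambda<0$ and any $k$, the acceleration equation gives

$$
\frac{\ddot a}{a}\le-H_r^2-\frac{|\Lambda|}3 .\tag{4.1}
$$

The scale factor is concave, and it is symmetric about a unique maximum. A subscript $0$ denotes values at this turnaround, and $\beta_0$ is the inverse of the physical temperature there.

#### Island conditions

Take a semiclassical candidate, and again let $\kappa=\max_X\epsilon$. The times at which $\epsilon\le\kappa$ form an interval containing $t_0$. Set $y=2H/h$. Wherever $|y|\le1$ in this interval, we have $H^2\le\kappa^2H_r^2$. Equations (4.1) and (2.3) then give

$$
\dot y=\frac2h\left(\frac{\ddot a}a+2H^2\right)\le-(1-2\kappa^2)\frac{2H_r^2}h=-\pi(1-2\kappa^2)\,T .\tag{4.2}
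$$

By (2.5), $y\le1$ at the earliest time on $X$, and (4.2) preserves this inequality forwards in time. Likewise $y\ge-1$ at the latest time, and this is preserved backwards. Also $y$ has the sign of $t_0-t$. Hence $|y|\le1$ on the smallest time slab that contains $X$ and $\Sigma_0$.

We integrate (4.2) from $t_0$, using $T\ge1/\beta_0$ and $|H|\le h/2\le\pi\kappa^2T$. Throughout the slab,

$$
|t-t_0|\le\frac{\beta_0}{\pi(1-2\kappa^2)}<\frac{\beta_0}3,\qquad
\ln\frac{a_0}a\le\frac{\kappa^2}{1-2\kappa^2}\le\frac1{62}.\tag{4.3}
$$

In particular $\kappa\le e^{1/62}\epsilon_0$, so $3\kappa\le4\epsilon_0$.

#### Semiclassical regime

The conditions (2.7) hold automatically in this slab. Along a ray let $\omega=|u\cdot\ell|$, which is proportional to $1/a$. Then $q=h\omega\propto a^{-4}$, and

$$
F=8\pi G_N(\rho+p)\,\omega^2\ge4H_r^2\omega^2\ge\frac{q^2}{\kappa^2},\qquad
|q'|=4|H|h\omega^2\le2q^2\le\kappa F .
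$$

Theorem 1 therefore applies with $\Sigma=\Sigma_0$. Section 2.3 supplies the converse.

#### Conclusion

**Theorem 3.** *Consider an FRW universe with $\Lambda<0$, the matter content of Section 2, and $\epsilon_0\le1/8$.*

*(a) The entire boundary of any semiclassical candidate lies in $|t-t_0|<\beta_0/3$.*

*(b) If $h_0<(1-4\epsilon_0)\,\mathrm{Ch}(\Sigma_0)$, there is no semiclassical candidate anywhere in the spacetime.*

*(c) If $h_0>\mathrm{Ch}(\Sigma_0)$, there is a semiclassical candidate on $\Sigma_0$. Its mirror image in the thermofield double has a proper island.*

### 4.1 Flat slicing

For $\mathbb R^3$ we have $\mathrm{Ch}=0$, so islands always exist, in agreement with [4, 7]. A flat torus of fixed shape and size $L$ has $\mathrm{Ch}\propto1/L$. It has no proper island in the range $\beta_0\ll L\ll\beta_0/\epsilon_0^2$.

### 4.2 Positive curvature

On $S^3$ the Cheeger constant is attained by a hemisphere, so $\mathrm{Ch}=4/(\pi a_0)$. Write $aT=R_0T_0$ for the conserved product, in the notation of [5]. For pure radiation near the threshold, the curvature term in (2.4) is of relative order $\epsilon_0^2$. Thus $a_0^4\simeq8\pi G_Nc_{\rm th}(R_0T_0)^4/|\Lambda|$, and the threshold for islands of any shape is

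$$
R_0T_0=\frac{3}{\sqrt{2\pi c_{\rm th}G_N|\Lambda|}}\,\left[1+O(\epsilon_0)\right].\tag{4.4}
$$

### 4.3 Negative curvature

On $\mathbb H^3$ we have $\mathrm{Ch}=2/a_0$, and the threshold for pure radiation is

$$
R_0T_0=\frac32\sqrt{\frac{\pi}{2c_{\rm th}G_N|\Lambda|}}\,\left[1+O(\epsilon_0)\right].\tag{4.5}
$$

This is the value found in [5] for large balls at the turnaround. Theorem 3 shows that it governs all regions.

Compact hyperbolic spaces behave differently. Let $Y$ be a closed hyperbolic three-manifold that fibres over the circle with fibre $Z$. Two copies of $Z$ divide the $2j$-fold cyclic cover of $Y$ into equal halves. This cover therefore has

$$
\mathrm{Ch}\le\frac{2A(Z)}{j\,V(Y)},
$$

which tends to zero as $j\to\infty$. So every open solution covered by Theorem 3 has proper islands for a suitable compact topology. This includes the curvature-dominated range $1\ll R_0T_0\ll(c_{\rm th}G_N|\Lambda|)^{-1/4}$, where $\mathbb H^3$ has none.

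## 5 Anisotropic universes

A spatially homogeneous universe is of Bianchi or Kantowski–Sachs type. We take $\Lambda\ge0$ and assume that the homogeneous slices are Cauchy slices. The radiation may move relative to them with Lorentz factor $\gamma$.

The total energy density on a slice obeys $\rho_n\ge\frac13(4\gamma^2-1)\rho_r\ge\gamma^2\rho_r$, and $h=4G_N\sigma\gamma$. By (2.3),

$$
hT\le\frac{16}3G_N\rho_n,\qquad h^2\le\frac43\epsilon^2\cdot8\pi G_N\rho_n .\tag{5.1}
$$

We consider semiclassical candidates on whose boundary the expansion rate $K=K^i{}_i$ satisfies

$$
|K|\le\max\{2T,\,3\sqrt\Lambda\}.\tag{5.2}
$$

The first alternative is a weak form of local equilibrium. The second covers a late de Sitter era, in which $K\to\sqrt{3\Lambda}$. In either case

$$
h|K|<4\pi G_N\rho_n+\Lambda .\tag{5.3}
$$

For the first alternative this follows directly from (5.1). For the second, combine (5.1) with $3h\sqrt\Lambda\le\Lambda+\frac94h^2$.

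### 5.1 Bianchi types I to VIII

The Hamiltonian constraint is

$$
D:=\tfrac12\left(K^2-K_{ij}K^{ij}\right)=8\pi G_N\rho_n+\Lambda-\tfrac12\,{}^{(3)}\!R .\tag{5.4}
$$

Suppose that ${}^{(3)}\!R\le8\pi G_N\rho_n$ on a whole component of $X$. Then $D>h|K|$ there, by (5.3). In particular $D>0$, so $K$ never vanishes and has a fixed sign on the component.

If $K>0$, the trace of $K_{ij}$ over the plane orthogonal to any unit vector $e$ satisfies

$$
K-K_{ij}e^ie^j\ge K-\sqrt{K^2-2D}\ge\frac DK>h .
$$

This contradicts (2.5) at the earliest point. If $K<0$, the same argument gives a contradiction at the latest point. We conclude that

$$
{}^{(3)}\!R>8\pi G_N\rho_n\quad\text{at some point of }X.\tag{5.5}
$$

This argument did not use homogeneity. Bianchi types I–VIII have ${}^{(3)}\!R\le0$, the fact that also underlies Wald's cosmic no-hair theorem [20]. They therefore have no such candidates.

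Candidates were reported for Bianchi I in [8], using scale factors with $tH_i=\frac12+\alpha_i\sqrt{t_0/t}$, where $t_0$ is a normalization time. In their example $\alpha=(-0.1,0.05,0.05)$, the candidates lie near $\sqrt{t/t_0}=0.05$. There $tH_i=(-\frac32,\frac32,\frac32)$, so $D=\sum_{i<j}H_iH_j<0$. At those times the metric does not satisfy (5.4) with positive energy density, which accounts for the difference.

### 5.2 Bianchi type IX

Here we also assume that (2.7) and $\epsilon\le\kappa$ hold between the earliest and latest times of $X$. Let $\Sigma$ be the homogeneous slice through a point where (5.5) holds.

Its metric can be written as $g=\sum_ia_i^2\omega_i^2$, with $d\omega_1=-\omega_2\wedge\omega_3$ and cyclic permutations. The scalar curvature is [21]

$$
{}^{(3)}\!R=\frac{4a_1^2a_2^2-(a_1^2+a_2^2-a_3^2)^2}{2a_1^2a_2^2a_3^2}\le\frac2{a_3^2}.
$$

The curvature is symmetric in the $a_i$. Hence every $a_i$ is at most $\bar a:=\sqrt{2/{}^{(3)}\!R}$, and

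$$
g\le\bar g:=\bar a^2\sum_i\omega_i^2 .
$$

The metric $\bar g$ is that of a round sphere of radius $2\bar a$.

The two volume forms differ by a constant factor, and $|\nabla f|_g\ge|\nabla f|_{\bar g}$ for every function $f$. The boundary area of a set is the total variation $\int|\nabla f|\,dV$ of its indicator function. So every ratio of area to volume is at least as large for $g$ as for $\bar g$, and

$$
\mathrm{Ch}(\Sigma)\ge\frac{2}{\pi\bar a}=\frac{\sqrt{2\,{}^{(3)}\!R}}{\pi}.\tag{5.6}
$$

The same bound holds on finite quotients, as one sees by lifting regions to the cover.

Equations (5.1), (5.5) and (5.6) now give

$$
B(\Sigma)=\frac h{\mathrm{Ch}(\Sigma)}\le\pi\sqrt{\tfrac23}\,\kappa<1-3\kappa .
$$

This contradicts Theorem 1.

### 5.3 Kantowski–Sachs universes

Take $\Sigma_0=S^2\times\mathbb R$, with $K_{ij}=0$ and uniform radiation at rest. The constraints hold if the radius $r$ of the sphere satisfies

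$$
r^{-2}=8\pi G_N\rho_r+\Lambda=3\pi^2\epsilon^2T^2+\Lambda .
$$

These data evolve into a time-symmetric Kantowski–Sachs universe. For $\epsilon\ll1$ and $0\le\Lambda\ll T^2$ we have $rT\gg1$, so the slice is semiclassical and the radiation is a fluid.

Let $R=S^2\times(0,L)$, and let $I\subset\Sigma_0$ be relatively compact. Consider the lines $\{p\}\times\mathbb R$. Each line either meets $\partial I$ at least twice or misses $I$. In the second case it contributes a length $L$ to $I\triangle R$. Projection onto $S^2$ does not increase area, so integration over $p$ gives

$$
A(\partial I)+\frac2L\,V(I\triangle R)\ge8\pi r^2=A(\partial R).
$$

This is (2.12) with $h'=2/L$. There is therefore a proper island whenever $L>2/h$. It is a homogeneous counterpart of the bag-of-gold islands discussed in [9].

#### Conclusion

**Theorem 4.** *Let $\Lambda\ge0$.*

*(a) Bianchi universes of types I–VIII have no semiclassical candidate whose boundary obeys (5.2).*

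*(b) The same holds for type IX, provided (2.7) and $\epsilon\le\kappa$ hold between the earliest and latest times of the boundary.*

*(c) There are radiation-filled Kantowski–Sachs universes with semiclassical proper islands, both for $\Lambda=0$ and for $\Lambda>0$.*

## 6 Discussion

Proper islands are controlled by the ratio of $4G_N\sigma$ to the Cheeger constant, and this explains the role of $\Lambda$ observed in [4–6]. At a turnaround with $\Lambda\ge0$, the Hamiltonian constraint forces a curvature radius of at most about $1/H_r$. An island must extend over a length of order $1/h=1/(2\epsilon H_r)$, which is much larger. A homogeneous three-sphere has no room for it. A negative $\Lambda$ makes room by cancelling the energy density, while $S^2\times\mathbb R$ does so by keeping its curvature in two directions.

Our results are compatible with the candidates found in [7] in expanding flat universes with other fluids. For a single fluid with $p=w\rho$, (2.5) requires $h\ge2H$ somewhere on $X$, whatever its shape. The first inequality in (2.7) would then need $\kappa^2\ge4/[3(1+w)]$, which is at least $2/3$ for $-1<w\le1$. Those candidates require an entropy density far outside the regime studied here.

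The results have four limitations.

- We assumed extensive entropy. This is a model for the von Neumann entropy, and it need not be accurate for boundaries with structure below the thermal length.
- We treated only regions with compact closure.
- The step from candidates to islands uses the thermofield double entropy (2.11) and the extremality rule stated with it. The statements about candidates use neither.
- Theorem 3 leaves undecided a window of relative width $4\epsilon_0$ below the threshold.

Theorem 1 and (5.5) also apply to inhomogeneous spacetimes, where they could be used to constrain islands in collapsing overdensities. A converse to Theorem 1 without time symmetry remains open.
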